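\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{eg}[thm]{Example}
\newtheorem{rmk}[thm]{Remark}
\numberwithin{equation}{section}
\renewcommand{\theenumi}{\roman{enumi}}
\renewcommand{\labelenumi}{(\theenumi)}

\newcommand{\sh}[1]{\langle\!\langle #1\rangle\!\rangle}
\newcommand{\sA}{\mathscr{A}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\ep}{\varepsilon}
\newcommand{\CH}{\operatorname{CH}}
\newcommand{\HH}{\operatorname{HH}}
\newcommand{\Gal}{\operatorname{Gal}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\dR}{\mathrm{dR}}

\title{Adams operations and traces for semiorthogonal components}
\author{Claude}
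\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The alternating sum of the de Rham bundles of a smooth projective family
has torsion Chern classes. The usual proof discards torsion, and so does
not say what their orders are; Maillot and R\"ossler predict bounds which
depend only on the degree of the class. We prove bounds of this kind, in
integral Chow groups and in every characteristic, for the Hochschild
homology of each semiorthogonal component of the family, and for each
isotypic part of its cohomology under a finite group. For a component,
$c_t$ is killed by $2$ if $t$ is odd and by the denominator of $B_t/2t$
if $t$ is even.

The proof refines the trace of a Fourier--Mukai kernel to a complex with
an action of a cyclic group. The character of this action is always an
Adams operation applied to the trace, while for the kernel of a
projection functor the action is trivial.
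\end{abstract}

\tableofcontents

\section{Introduction}

A vector bundle with a flat connection has no rational Chern classes in
cohomology, but it can have them in the Chow ring. For the Gauss--Manin
bundles $H^i_\dR(X/S)$ of a smooth projective morphism $f\colon X\to S$,
a conjecture of Esnault says that they vanish there too. Mumford proved
this for curves~\cite{mumford}, and Esnault and Viehweg proved it for
$i=1$~\cite{ev}. For the alternating sum $\sum_i(-1)^i[H^i_\dR(X/S)]$ it
follows from the Grothendieck--Riemann--Roch theorem; see~\cite{be,is}
for refinements.

Once a class is known to be torsion, one can ask for its order. Maillot
and R\"ossler~\cite{mr} conjecture bounds built from the denominators of
Bernoulli numbers, independent of the family and even of its dimension.
The models are the bounds of Eckmann and Mislin for representations of
finite groups~\cite{em1,em2} and of Fulton and MacPherson for covering
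maps~\cite{fm}. Riemann--Roch is poorly suited to this problem, since the
denominators which its integral form~\cite{pappas} must clear grow with
the dimension of the fibers. The recent preprint~\cite{order} avoids the
difficulty for the alternating sum. It identifies that class with the
image of the motivic Euler characteristic of $X$ over $S$, and thereby
compares its Chern classes with those of finite \'etale covers.

In this paper we solve the same problem for the \emph{pieces} into which
the alternating sum is cut by a semiorthogonal decomposition of the
derived category of $X$, or by a finite group of automorphisms. A
semiorthogonal component has no tangent bundle and no evident motivic
Euler characteristic, but it does have Hochschild homology.

Throughout, $S$ is a smooth connected quasi-projective variety over an
algebraically closed field $k$. For a number field $F$, let $w_t(F)$ be
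the largest integer $n$ such that the exponent of $\Gal(F(\mu_n)/F)$
divides $t$. Thus $w_t(\Q)$ is $2$ for odd $t$, and is the denominator of
$B_t/2t$ for even $t$; its first values are $2,24,2,240,2,504$.

\begin{thm}\label{thm:intro-comp}
  Let $X\to S$ be smooth and projective, and let $\sA\subseteq D^b(X)$ be
  an $S$-linear admissible subcategory. Then for all $t\geq1$,
  \[ w_t(\Q)\cdot c_t\big(\HH(\sA/S)\big)=0 \quad\text{in }\CH^t(S). \]
\end{thm}

At every prime other than the characteristic, this bound is optimal up to
a single factor of $2$ (Proposition~\ref{prop:sharp}).

Now suppose that a finite group $G$, of order invertible in $k$, acts on
$X$ over $S$. For an irreducible representation $\rho$, write $F_\rho$
for the field generated by its (Brauer) character, and $H^i_\rho$ for the
multiplicity sheaf of $\rho$ in $H^i_\dR(X/S)$.

\begin{thm}\label{thm:intro-iso}
  For all $\rho$ and all $t\geq1$,
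  \[ w_t(F_\rho)\cdot c_t\Big(\sum_i(-1)^i[H^i_\rho]\Big)=0
     \quad\text{in }\CH^t(S). \]
\end{thm}

Often $\rho$ occurs in only one degree, and then we obtain a bound for an
individual Gauss--Manin bundle. This is so for all the nontrivial
eigenspaces of a family of cyclic covers of curves.

Both theorems are consequences of one identity in $K$-theory. The
Hochschild homology of $\sA$ is the trace, or \emph{shadow}, $\sh{P}$ of
the kernel $P$ of the projection onto $\sA$. For any kernel $M$, the
shadow of the $m$-fold composite of $M$ with itself carries an action of
the cyclic group of order $m$. We write $N_m(M)$ for the resulting
equivariant complex, and evaluate its character at a generator in two
ways. For arbitrary $M$ the answer is the Adams operation
$\psi^m[\sh{M}]$. For a \emph{projector} $P$ (Definition~\ref{def:proj}),
the complex $N_m(P)$ is just $\sh{P}$ with the trivial action. Comparing
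the two gives the following.

\begin{thm}\label{thm:intro-adams}
  Let $P$ be a $G$-equivariant projector on $X$, and let $m$ be an odd
  prime which is invertible in $k$ and does not divide $|G|$. Then
  \[ \psi^m[\sh{P}]=[\sh{P}]\quad\text{in }K^G_0(S)[1/m]. \]
\end{thm}

Only $m$ is inverted here, whatever the dimension of $X$, and we are free
to vary it. That is the source of the uniform bounds.

We should be plain about the limits of these results. They concern
alternating sums, so they do not settle the conjectures of Esnault or of
Maillot and R\"ossler for a single $H^i_\dR$ in general. They do not cover
smooth and proper dg categories which are not components of a projective
family. Their content is integral: after tensoring with $\Q$ they can also
be extracted from Riemann--Roch (Remark~\ref{rmk:rational}). Finally,
when $\sA=D^b(X)$ and $G$ is trivial, the class in question is the one
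studied in~\cite{order}, and we claim no priority in that case.

Several of the tools are borrowed. The description of $\psi^m$ by cyclic
powers is due to Atiyah~\cite{atiyah}, and the idea of combining it with
localization to the diagonal of $X^m$ comes from Nori's proof of the
Riemann--Roch theorem~\cite{nori}. The localization theorem is
Thomason's~\cite{thomason}. The language of shadows is that of Ponto and
Shulman~\cite{ps}, and $N_m(M)$ is an algebraic counterpart of the Fuller
construction as studied by Malkiewich and Ponto~\cite{mp}.

The paper is arranged as follows. Kernels, shadows and projectors are
reviewed in \S\ref{sec:kernels}. We define $N_m(M)$ in
\S\ref{sec:cyclic}, and state its two properties there and in
\S\ref{sec:adams}. In \S\ref{sec:chern} we deduce the bounds and show
that they are nearly sharp. The proofs of the two properties are
independent of each other, and are given in \S\ref{sec:pf-cyclic} and
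\S\ref{sec:pf-adams}. Three examples will accompany us:
\begin{enumerate}
\item finite \'etale covers, where everything can be computed by hand;
\item the whole derived category of a family with a group action;
\item admissible subcategories.
\end{enumerate}

\section{Kernels and projectors}\label{sec:kernels}

We fix $S$, a smooth projective morphism $f\colon X\to S$, and a finite
group $G$ of order invertible in $k$, which acts on $X$ over $S$ and
trivially on $S$. We write $X^n$ for the fiber power over $S$, with the
diagonal action of $G$, and $f^n\colon X^n\to S$ for its projection. All
functors on complexes are derived.

If a finite group $H$ of invertible order acts on a smooth
quasi-projective variety $Y$, we write $D^H(Y)$ for the bounded derived
category of equivariant coherent sheaves and $K^H(Y)$ for its
Grothendieck group. Every object of $D^H(Y)$ is represented by a bounded
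complex of equivariant vector bundles, and its class is the alternating
sum of the classes of its cohomology sheaves.

\begin{defn}
  A \textbf{kernel} is an object of $D^G(X^2)$. The \textbf{composite} of
  two kernels, the \textbf{unit} kernel, and the \textbf{shadow} of a
  kernel are
  \[ M\odot M'=p_{13*}(p_{12}^*M\otimes p_{23}^*M'),\qquad
     U=\Delta_*\cO_X,\qquad
     \sh{M}=f_*\Delta^*M\in D^G(S). \]
\end{defn}

These are the formulas of~\cite[\S5]{ps}, with direct images in place of
indexed coproducts.

\begin{defn}\label{def:proj}
  A \textbf{projector} is a kernel $P$ together with a morphism
  $\ep\colon P\to U$ whose cone $Q$ satisfies $P\odot Q=0$.
\end{defn}

\begin{eg}\label{eg:unit}
  The identity of $U$ is a projector. The cohomology sheaf of
  $\Delta^*U$ in degree $-p$ is $\Omega^p_{X/S}$, so
  \[ [\sh{U}]=\sum_{p,q}(-1)^{p+q}[R^qf_*\Omega^p_{X/S}]
     =\sum_i(-1)^i[H^i_\dR(X/S)] \]
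  in $K^G(S)$. No degeneration of a spectral sequence is needed for this.
  If $f$ is finite \'etale, then $\sh{U}$ is simply the vector bundle
  $f_*\cO_X$.
\end{eg}

\begin{eg}\label{eg:adm}
  Let $G$ be trivial, and let $\sA\subseteq D^b(X)$ be admissible and
  $S$-linear (that is, closed under tensoring with pullbacks from $S$).
  By Kuznetsov's base change theorem~\cite[Theorem~7.1]{kbase}, there is
  an exact triangle of kernels
  \[ P\longrightarrow U\longrightarrow Q \]
  whose Fourier--Mukai functors are the projections onto $\sA$ and
  $\sA^\perp$. The composites of these projections, in either order, are
  zero. A kernel whose functor is zero is itself zero, as one sees by
  applying the functor to skyscraper sheaves. Hence $P$ is a projector.

  Its shadow is the Hochschild homology $\HH(\sA/S)$. This is the cyclic
  invariance of categorical traces, applied to the inclusion of $\sA$ and
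  its right adjoint; see~\cite{khh} and~\cite[\S3]{perry}. The reader may
  also take it as the definition of $\HH(\sA/S)$.
\end{eg}

\section{Cyclic shadows}\label{sec:cyclic}

The formula for the shadow of a composite singles out one of the factors
as the first. We begin by rewriting it symmetrically. Index the
coordinates $x_i$ of $X^n$ by $i\in\Z/n$, and put
$e_i=(x_i,x_{i+1})\colon X^n\to X^2$. For kernels $M_0,\dots,M_{n-1}$,
define
\[ N(M_0,\dots,M_{n-1})=f^n_*\big(e_0^*M_0\otimes\dots\otimes
   e_{n-1}^*M_{n-1}\big). \]
When $n=1$ we have $e_0=\Delta$, so that $N(M)=\sh{M}$.

\begin{lem}\label{lem:unwind}
  For $n\geq2$ there is an isomorphism
  \[ N(\dots,M_i,M_{i+1},\dots)\cong N(\dots,M_i\odot M_{i+1},\dots). \]
  In particular, $N(M_0,\dots,M_{n-1})\cong\sh{M_0\odot\dots\odot M_{n-1}}$.
\end{lem}
\begin{proof}
  The map $X^n\to X^{n-1}$ which forgets $x_{i+1}$ is the base change of
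  the smooth proper map $p_{13}\colon X^3\to X^2$ along $(x_i,x_{i+2})$.
  Apply base change and the projection formula to it.
\end{proof}

From now on $m$ denotes an odd prime which is invertible in $k$ and does
not divide $|G|$. Let $C=\langle\sigma\rangle$ be cyclic of order $m$,
acting on $X^m$ by rotating the coordinates and trivially on $S$.

\begin{defn}
  Represent a kernel $M$ by a bounded complex of $G$-equivariant vector
  bundles. Permuting the factors, with the Koszul sign, makes
  \[ T_m(M)=e_0^*M\otimes\dots\otimes e_{m-1}^*M \]
  a complex of $(G\times C)$-equivariant vector bundles on $X^m$. The
  \textbf{cyclic shadow} of $M$ is
  \[ N_m(M)=f^m_*T_m(M)\in D^{G\times C}(S). \]
\end{defn}

\begin{eg}\label{eg:toy}
  Let $f$ be finite \'etale, and let $M$ be the structure sheaf of the
  graph of a map $\phi\colon X\to X$ over $S$. Then $\sh{M}$ is the sheaf
  of functions on the fixed locus of $\phi$, and $N_m(M)$ is the sheaf of
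  functions on the fixed locus of $\phi^m$, with $C$ acting through
  $\phi$. If $\phi$ is idempotent, the two loci coincide and the action
  is trivial.
\end{eg}

The last observation persists for all projectors.

\begin{thm}\label{thm:trivial}
  If $P$ is a projector, then $N_m(P)\cong\sh{P}$ in $D^G(S)$, and
  $\sigma$ acts on this object as the identity.
\end{thm}

We prove this in \S\ref{sec:pf-cyclic}.

\section{Adams operations}\label{sec:adams}

Choose a faithful character $\chi\colon C\to k^\times$, so that the
representation ring of $C$ is $R(C)=\Z[\chi]/(\chi^m-1)$. Let
\[ \Lambda=\Z[1/m][z]/(1+z+\dots+z^{m-1}), \]
regarded as an $R(C)$-algebra by $\chi\mapsto z$. It is free over
$\Z[1/m]$, with $1$ as a member of a basis. Since
$\prod_{j=1}^{m-1}(1-z^j)=m$, the element $1-z^j$ is a unit of $\Lambda$
whenever $m\nmid j$.

If $Y$ is a $G$-variety on which $C$ acts trivially, the decomposition
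into eigensheaves gives $K^{G\times C}(Y)=K^G(Y)\otimes R(C)$. We call the
resulting ring homomorphism
\[ \tr_\sigma\colon K^{G\times C}(Y)\longrightarrow
   K^{G\times C}(Y)\otimes_{R(C)}\Lambda=K^G(Y)\otimes\Lambda \]
the \textbf{character at $\sigma$}. Recall also that the Adams operation
$\psi^m$ is the natural ring endomorphism of $K^G(Y)$ which sends the
class of a line bundle $L$ to that of $L^{\otimes m}$.

\begin{thm}\label{thm:character}
  For every kernel $M$,
  \[ \tr_\sigma[N_m(M)]=\psi^m[\sh{M}]
     \quad\text{in }K^G(S)\otimes\Lambda. \]
\end{thm}

The proof is in \S\ref{sec:pf-adams}. If $S$ is a point and $G$ is
trivial, then in Example~\ref{eg:toy} the theorem says that the trace of
$\phi$ on the functions on $\operatorname{Fix}(\phi^m)$ is the number of
fixed points of $\phi$. Over a general base the Adams operation appears.

\begin{proof}[Proof of Theorem~\ref{thm:intro-adams}]
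  By Theorem~\ref{thm:trivial}, the cohomology sheaves of $N_m(P)$ are
  those of $\sh{P}$ with the trivial action of $C$. Hence
  $\tr_\sigma[N_m(P)]=[\sh{P}]$. By Theorem~\ref{thm:character} this
  equals $\psi^m[\sh{P}]$ in $K^G(S)\otimes\Lambda$, and $K^G(S)[1/m]$
  injects into that group.
\end{proof}

\section{Chern classes}\label{sec:chern}

Since $G$ acts trivially on $S$, we have $K^G(S)=K_0(S)\otimes R(G)$. For
a projector $P$ we may therefore write
\[ [\sh{P}]=\sum_\rho h_\rho\otimes[\rho],\qquad h_\rho\in K_0(S), \]
where $\rho$ runs through the irreducible representations of $G$ over $k$.
By a \textbf{characteristic class of degree $t$} we mean a polynomial in
the Chern classes, with integer coefficients, which is homogeneous of
degree $t$. This includes $c_t(h)$, $c_t(-h)$, and the Newton class
$t!\operatorname{ch}_t(h)$.

\begin{thm}\label{thm:main}
  If $P$ is a projector and $\Phi$ is a characteristic class of degree
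  $t\geq1$, then for every $\rho$,
  \[ w_t(F_\rho)\cdot\Phi(h_\rho)=0\quad\text{in }\CH^t(S). \]
\end{thm}

By Examples~\ref{eg:adm} and~\ref{eg:unit}, Theorems~\ref{thm:intro-comp}
and~\ref{thm:intro-iso} are special cases.

\begin{proof}
  Fix a prime $\ell$, and let $\ell^a$ be the exact power of $\ell$
  dividing $w_t(F_\rho)$. It suffices to show that $\ell^a\Phi(h_\rho)$
  vanishes in $\CH^t(S)\otimes\Z_{(\ell)}$.

  We first choose $m$. By the definition of $w_t$, some element of
  $\Gal(F_\rho(\mu_{\ell^{a+1}})/F_\rho)$ has nontrivial $t$-th power.
  Extend it to an automorphism of $\Q(\mu_n)$, where $n=|G|\ell^{a+1}$;
  note that this field contains $F_\rho$. By Dirichlet's theorem, the
  corresponding class in $(\Z/n)^\times$ contains an odd prime $m$
  different from the characteristic of $k$. Then $m\nmid\ell|G|$ and
  \begin{equation}\label{eq:val}
    \ell^{a+1}\nmid m^t-1.
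  \end{equation}

  As $m$ is prime to $|G|$, the operation $\psi^m$ acts on characters of
  $G$ by the Galois automorphism $\zeta\mapsto\zeta^m$. It therefore
  permutes the irreducible representations, and by our choice of $m$ it
  fixes $\rho$. Taking the coefficient of $[\rho]$ in
  Theorem~\ref{thm:intro-adams}, we find that $\psi^mh_\rho-h_\rho$ is
  killed by a power of $m$ in $K_0(S)$.

  The total Chern class is a homomorphism from $K_0(S)$ to the
  multiplicative group $1+\CH^{>0}(S)\otimes\Z_{(\ell)}$. This group has
  a finite filtration whose quotients are $\Z_{(\ell)}$-modules, so it has
  no $m$-torsion. Thus $\psi^mh_\rho$ and $h_\rho$ have the same Chern
  classes after localizing at $\ell$. On the other hand, the splitting
  principle gives $c_j(\psi^mh)=m^jc_j(h)$ for every $h\in K_0(S)$. Hence
  \[ (m^t-1)\,\Phi(h_\rho)=0\quad\text{in }\CH^t(S)\otimes\Z_{(\ell)}, \]
  and the result follows from~\eqref{eq:val}.
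\end{proof}

\begin{eg}
  For any $S$-linear admissible subcategory $\sA$, the class of
  $\HH(\sA/S)$ satisfies
  \[ 2c_1=0,\qquad 24c_2=0,\qquad 2c_3=0,\qquad 240c_4=0. \]
  We need to know nothing about $\sA$ or its complement, and in
  particular nothing about how its class is related to those of
  varieties.
\end{eg}

\begin{eg}
  Let $X\to S$ be a family of connected curves on which a cyclic group
  $G$ acts, and let $\rho$ be a character of order $n>1$. Then $\rho$
  occurs only in $H^1$, so $h_\rho=-[H^1_\rho]$. Hence $c_t(H^1_\rho)$ is
  killed by $w_t(\Q(\mu_n))$, independently of the genus and the
  branching. If $E_\rho$ denotes the $\rho$-part of the Hodge bundle, then
  $[H^1_\rho]=[E_\rho]+[E_{\rho^{-1}}^\vee]$ by Serre duality, so this is
  an integral form of Mumford's relation for each eigenspace. For $t=1$
  it says that
  \[ \det E_\rho\otimes(\det E_{\rho^{-1}})^{-1} \]
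  has order dividing $\operatorname{lcm}(2,n)$ in the Picard group of $S$.
  In characteristic zero, twisted forms of the elliptic curves with
  $j=0$ and $j=1728$ attain the orders $6$ and $4$.
\end{eg}

Finite \'etale covers already show that Theorem~\ref{thm:intro-comp}
cannot be much improved. The computation is the one used for cyclic
groups in~\cite{em1}.

\begin{prop}\label{prop:sharp}
  Let $\ell$ be a prime invertible in $k$, let $t\geq1$, and let $a$ be
  maximal such that $\varphi(\ell^a)$ divides $t$. There is a finite
  \'etale cover $X\to S$ for which $c_t(\sh{U})$ has order $\ell^a$.
\end{prop}

Here $\ell^a$ is the full $\ell$-part of $w_t(\Q)$, except when $\ell=2$
and $t$ is even, in which case it is half of it.

\begin{proof}
  We may assume $a\geq1$. Put $n=\ell^a$ and $s=t/\varphi(n)$. Let
  $S=(\mathbb{A}^{t+1}\smallsetminus0)/\mu_n$, and let $X$ be the disjoint
  union of $s$ copies of $\mathbb{A}^{t+1}\smallsetminus0$. Since $S$ is
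  the complement of the zero section in a line bundle of degree $-n$ on
  $\mathbb{P}^t$, we have $\CH^*(S)=\Z[h]/(nh,h^{t+1})$. The total Chern
  class of $f_*\cO_X$ is
  \[ \prod_{j=0}^{n-1}(1+jh)^s\equiv(1-h^{\ell-1})^{s\ell^{a-1}}
     \pmod{\ell}. \]
  The coefficient of $h^t$ on the right is $\pm1$, so $c_t$ generates
  $\CH^t(S)\cong\Z/n$.
\end{proof}

\begin{rmk}\label{rmk:rational}
  Here is why the rational form of Theorem~\ref{thm:intro-comp} is much
  easier. The Chern character, twisted by the square root of the Todd
  class, sends $P$ to an idempotent $e$ in the graded $\Q$-algebra of
  relative correspondences. It sends $\sh{P}$ to the trace of $e$ in
  $\CH^*(S)_\Q$. If $\partial$ is the derivation which multiplies by the
  degree, then $\partial e=e\,\partial e+\partial e\,e$ and
  $e(\partial e)e=0$. So $\partial e$ has trace zero, and the trace of $e$
  lies in degree zero. This argument sees only the class of $P$ in
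  rational $K$-theory, and gives no control of denominators.
  Theorem~\ref{thm:trivial} uses instead that $P$ is idempotent as an
  object.
\end{rmk}

\section{Proofs for cyclic shadows}\label{sec:pf-cyclic}

In this section we prove Theorem~\ref{thm:trivial}. We will compare the
objects $N(P,\dots,P)$ for different numbers of factors, and to avoid
renumbering we index them by graphs.

A \textbf{polygon} $\Pi$ is an oriented cycle with $n\geq1$ edges and $n$
vertices. Let $X^\Pi$ be the fiber power of $X$ indexed by the vertices,
with projection $f^\Pi$ to $S$. An edge $a$ gives a map
$e_a\colon X^\Pi\to X^2$, consisting of the coordinates at its source and
target. Put
\[ T(\Pi)=\bigotimes_ae_a^*P,\qquad N(\Pi)=f^\Pi_*T(\Pi). \]
An isomorphism $j\colon\Pi\to\Pi'$ of oriented graphs induces
$j_*\colon N(\Pi)\to N(\Pi')$, functorially. For a polygon with $m$
edges, $N(\Pi)$ is the underlying object of $N_m(P)$, and the action of
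$C$ is that of the rotations. Any two polygons with one edge are uniquely
isomorphic, and for them $N(\Pi)=\sh{P}$.

Let $F$ be a proper subset of the edges of $\Pi$. Contracting the edges in
$F$ gives a polygon $\Pi/F$, and a partial diagonal
$\delta_F\colon X^{\Pi/F}\to X^\Pi$. If $a\notin F$, then
$e_a\delta_F=e_a$. If $a\in F$, then $e_a\delta_F=\Delta\circ x_{[a]}$,
where $[a]$ is the vertex to which $a$ is contracted. Let
$\bar\ep\colon\Delta^*P\to\cO_X$ be the adjunct of $\ep$. Applying it once
for each edge in $F$, we obtain
\[ r_F\colon\delta_F^*T(\Pi)\cong
   T(\Pi/F)\otimes\bigotimes_{a\in F}x_{[a]}^*\Delta^*P
   \longrightarrow T(\Pi/F). \]
Its adjunct is a map $T(\Pi)\to\delta_{F*}T(\Pi/F)$, and pushing this
forward to $S$ defines the \textbf{contraction map}
\[ \gamma_F\colon N(\Pi)\longrightarrow N(\Pi/F). \]

\begin{lem}\label{lem:contract}
  The contraction maps have the following properties.
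  \begin{enumerate}
  \item If $F$ and $F'$ are disjoint and their union is proper, then
    $\gamma_{F'}\gamma_F=\gamma_{F\cup F'}$.
  \item They commute with the maps induced by isomorphisms of polygons.
  \item They are isomorphisms.
  \end{enumerate}
\end{lem}
\begin{proof}
  We have $\delta_{F\cup F'}=\delta_F\delta_{F'}$, and
  $r_{F\cup F'}=r_{F'}\circ\delta_{F'}^*(r_F)$ because both sides apply
  $\bar\ep$ once to each factor indexed by $F\cup F'$. Passing to adjuncts
  gives~(i). Statement~(ii) holds because the construction uses nothing
  but the oriented graph.

  For~(iii), we may assume by~(i) that $F=\{a\}$. Then $\Pi$ has at least
  two vertices, so $e_a$ is a projection, and $\delta_F$ is the base
  change of $\Delta$ along this flat map. Thus
  $e_a^*U\cong\delta_{F*}\cO$, and under this isomorphism $e_a^*\ep$ is the
  adjunct of $x_{[a]}^*\bar\ep$. Write $T(\Pi)=T'\otimes e_a^*P$. The
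  projection formula gives
  \[ T'\otimes e_a^*U\cong\delta_{F*}\delta_F^*T'=\delta_{F*}T(\Pi/F), \]
  and identifies the adjunct of $r_F$ with $1\otimes e_a^*\ep$. The cone
  of $\gamma_F$ is therefore $N(P,\dots,P,Q)$, with at least one copy of
  $P$. It vanishes by Lemma~\ref{lem:unwind}, since $P\odot Q=0$.
\end{proof}

For an edge $a$ of $\Pi$, let
\[ \kappa^\Pi_a\colon N(\Pi)\xrightarrow{\ \cong\ }\sh{P} \]
be the map which contracts all the edges except $a$.

\begin{lem}\label{lem:indep}
  If $\Pi$ has at least three edges, then $\kappa^\Pi_a$ does not depend
  on $a$.
\end{lem}
\begin{proof}
  It suffices to compare two adjacent edges $a$ and $b$. There is an
  isomorphism $j\colon\Pi/a\to\Pi/b$ which sends $b$ to $a$ and each of
  the remaining edges to itself. Choose a third edge $c$. By
  Lemma~\ref{lem:contract}(i) and~(ii),
  \[ \kappa_c^{\Pi/b}\,j_*\,\gamma_a=\kappa_c^{\Pi/a}\,\gamma_a
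     =\kappa_c^\Pi=\kappa_c^{\Pi/b}\,\gamma_b. \]
  Since $\kappa_c^{\Pi/b}$ is invertible, $j_*\gamma_a=\gamma_b$.
  Consequently
  \[ \kappa_b^\Pi=\kappa_b^{\Pi/a}\,\gamma_a
     =\kappa_a^{\Pi/b}\,j_*\,\gamma_a
     =\kappa_a^{\Pi/b}\,\gamma_b=\kappa_a^\Pi.\qedhere \]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:trivial}]
  Let $\Pi$ have $m\geq3$ edges, and let $j$ be a rotation. Any
  $\kappa_a^\Pi$ is an isomorphism $N(\Pi)\cong\sh{P}$. By
  Lemma~\ref{lem:contract}(ii) we have $\kappa^\Pi_{j(a)}j_*=\kappa^\Pi_a$,
  and by Lemma~\ref{lem:indep} we have $\kappa^\Pi_{j(a)}=\kappa^\Pi_a$.
  Hence $j_*$ is the identity.
\end{proof}

\section{Proofs for Adams operations}\label{sec:pf-adams}

It remains to prove Theorem~\ref{thm:character}. We need equivariant
forms of the results of Atiyah~\cite{atiyah} and Thomason~\cite{thomason}.
Since it matters that only $m$ is inverted, we include their proofs.

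We use the splitting principle in the following form. If $V$ is a
$G$-equivariant vector bundle on $Y$ and $\pi\colon Y'\to Y$ is its flag
bundle, then $\pi^*V$ is filtered by equivariant line bundles, and
$\pi_*\pi^*$ is the identity of $K^G(Y)$. In particular, $\pi^*$ remains
injective after tensoring with $\Lambda$.

\begin{lem}\label{lem:atiyah}
  Let $E$ be a bounded complex of $G$-equivariant vector bundles on a
  smooth quasi-projective $G$-variety $Y$. If $C$ acts on $E^{\otimes m}$
  by permuting the factors, then
  $\tr_\sigma[E^{\otimes m}]=\psi^m[E]$.
\end{lem}
\begin{proof}
  A short exact sequence $0\to E'\to E\to E''\to0$ of such complexes
  induces a $C$-stable filtration of $E^{\otimes m}$. Its extreme
  quotients are $E'^{\otimes m}$ and $E''^{\otimes m}$. Each of the others
  is a sum of mixed tensor products, which $C$ permutes freely because $m$
  is prime. The class of such a quotient is a multiple of
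  $1+\chi+\dots+\chi^{m-1}$, so its character is zero. Thus the left side
  is additive in $E$, as is the right side.

  We may therefore assume that $E$ is a single bundle $V$ placed in degree
  $i$. Then $E^{\otimes m}$ is $V^{\otimes m}$ in degree $im$. As $m$ is
  odd, $\sigma$ acts without a sign, and $(-1)^{im}=(-1)^i$. By additivity
  and the splitting principle we may assume that $V$ is a line bundle. In
  that case $C$ acts trivially on $V^{\otimes m}$, and the formula is the
  definition of $\psi^m$.
\end{proof}

\begin{lem}\label{lem:nil}
  Let a finite group $H$ of invertible order act on a smooth
  quasi-projective variety $Y$, and let $L$ be an equivariant line bundle.
  If the stabilizer of each point acts trivially on the fiber of $L$
  there, then $1-[L]$ is nilpotent in $K^H(Y)$.
\end{lem}
\begin{proof}
  The hypothesis implies that $L$ is pulled back from a line bundle on the
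  quasi-projective scheme $Y/H$. In the Grothendieck ring of vector
  bundles on a quasi-projective scheme, every element of rank zero is
  nilpotent~\cite[V, \S3]{fl}.
\end{proof}

Let $\iota\colon X\to X^m$ be the small diagonal, which is the fixed locus
of $C$.

\begin{lem}\label{lem:conc}
  The restriction map
  \[ \iota^*\colon K^{G\times C}(X^m)\otimes_{R(C)}\Lambda
     \longrightarrow K^G(X)\otimes\Lambda \]
  is injective.
\end{lem}
\begin{proof}
  Let $W=X^m\smallsetminus X$. Since $m$ is prime, $C$ acts freely on $W$.
  Since $m\nmid|G|$, every subgroup of $G\times C$ is the product of its
  intersections with the two factors. Hence all the stabilizers of points
  of $W$ lie in $G$, and by Lemma~\ref{lem:nil} the element $1-\chi$ is
  nilpotent in $K^{G\times C}(W)$. But its image in $\Lambda$ is a unit, so
  $K^{G\times C}(W)\otimes_{R(C)}\Lambda=0$. The exact sequence
  \[ K^{G\times C}(X)\xrightarrow{\ \iota_*\ }K^{G\times C}(X^m)
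     \longrightarrow K^{G\times C}(W)\longrightarrow0 \]
  now shows that $\iota_*$ is surjective after tensoring with $\Lambda$.
  It therefore suffices to prove that $\iota^*\iota_*$ is injective on
  $K^G(X)\otimes\Lambda$.

  By the self-intersection formula, $\iota^*\iota_*$ is multiplication by
  $\lambda_{-1}$ of the conormal bundle, which is
  $\Omega^1_{X/S}\otimes(\chi\oplus\dots\oplus\chi^{m-1})$. On the flag
  bundle of $\Omega^1_{X/S}$, this class becomes a product of elements
  $1-z^j[L]$, where $L$ is a $G$-equivariant line bundle and $0<j<m$. With
  $n=|G|$, such an element divides
  \[ 1-z^{jn}[L]^n=(1-z^{jn})+z^{jn}\big(1-[L^{\otimes n}]\big). \]
  The first summand is a unit because $m\nmid jn$, and the second is
  nilpotent by Lemma~\ref{lem:nil}. So $\lambda_{-1}$ becomes a unit on
  the flag bundle, and multiplication by it is injective on
  $K^G(X)\otimes\Lambda$.
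\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:character}]
  Represent $M$ by a bounded complex of $G$-equivariant vector bundles,
  and consider the two $(G\times C)$-equivariant complexes
  \[ T=\bigotimes_{i\in\Z/m}(x_i,x_{i+1})^*M
     \qquad\text{and}\qquad
     T'=\bigotimes_{i\in\Z/m}(x_i,x_i)^*M \]
  on $X^m$. Their restrictions to the small diagonal are the same complex,
  namely $(\Delta^*M)^{\otimes m}$ with $C$ permuting the factors. By
  Lemma~\ref{lem:conc}, $T$ and $T'$ have the same class in
  $K^{G\times C}(X^m)\otimes_{R(C)}\Lambda$. Since $f^m_*$ is
  $R(C)$-linear,
  \[ \tr_\sigma[N_m(M)]=\tr_\sigma[f^m_*T]=\tr_\sigma[f^m_*T']. \]

  Now represent $\sh{M}=f_*\Delta^*M$ by a bounded complex $E$ of
  $G$-equivariant vector bundles on $S$. The K\"unneth isomorphism
  $E^{\otimes m}\cong f^m_*T'$ in $D^G(S)$ commutes with permutations of
  the factors. Hence these two objects have isomorphic cohomology sheaves
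  as $(G\times C)$-equivariant sheaves, and so the same class. By
  Lemma~\ref{lem:atiyah},
  \[ \tr_\sigma[f^m_*T']=\tr_\sigma[E^{\otimes m}]=\psi^m[\sh{M}].
     \qedhere \]
\end{proof}

\end{document}
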